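\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ok}{\overline{k}}
\newcommand{\ks}{k^{\mathrm{sep}}}
\newcommand{\kis}{k_\infty^{\mathrm{sep}}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{tr.deg}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}

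\numberwithin{equation}{subsubsection}
\begin{document}

\title[Periods of $t$-motives and Carlitz logarithms]{A short proof of
Papanikolas's theorem on periods of $t$-motives and Carlitz logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Papanikolas's theorem that the periods of a
$t$-motive generate a field whose transcendence degree is the dimension
of the Tannakian Galois group.  We assume neither Picard--Vessiot theory
nor the linear independence criterion of Anderson, Brownawell, and
Papanikolas.  The former is replaced by a comparison of the ranks of two
tensors, and the latter is reproved from the inseparability of
$\theta^{1/q^n}$ and one use of the pigeonhole principle.  We then
recover the algebraic independence of Carlitz logarithms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Periods and Galois groups}

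\subsubsection{Notation}
Fix a power $q$ of a prime $p$.  Put $k := \FF_q(\theta)$ and
$k_\infty := \FF_q(\!(1/\theta)\!)$, with $|\theta| = q$.  We work inside
the completion $\KK$ of an algebraic closure of $k_\infty$, and
$\ok \subseteq \KK$ denotes the field of elements algebraic over $k$.  For
a second variable $t$ we put
\[
  F := \FF_q(t), \qquad K := \ok(t).
\]
The series $f = \sum a_i t^i \in \KK[\![t]\!]$ with $a_i \to 0$ form a
ring $\TT$, with fraction field $\LL$.  Those that converge on all of
$\KK$, and whose coefficients generate a finite extension of $k_\infty$,
form a subring $\EE$.  The twists $f^{(n)} := \sum a_i^{q^n} t^i$,
$n \in \ZZ$, define automorphisms of $\LL$ that preserve $K$, and we write
$\sigma(f) := f^{(-1)}$.  Matrices are twisted entry by entry.

\subsubsection{$t$-motives}
A $t$-motive $M$ in the sense of M.~A.~Papanikolas \cite{pap08} is, in
particular, a finite dimensional $K$-vector space with a
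$\sigma$-semilinear bijection $\bsigma$.  If the column $\bm$ lists a
basis, then $\bsigma\bm = \Phi\bm$ for a matrix $\Phi \in \GL_r(K)$, which
is said to represent $\bsigma$.  Part of the definition is that the
equation $\Psi^{(-1)} = \Phi\Psi$ has a solution $\Psi \in \GL_r(\LL)$.
Tannakian duality then attaches to $M$ an affine algebraic group scheme
$\Gamma_M$ over $F$, its Galois group (see \S\ref{S:Motives}).  Our
purpose is to give a simple and complete proof of the main theorem of
\cite{pap08}.

\begin{theorem}[{Papanikolas \cite[Thm.~1.1.7]{pap08}}] \label{T:MainIntro}
Let $\Phi \in \Mat_r(\ok[t])$ represent $\bsigma$ on a $t$-motive $M$,
with $\det\Phi = c(t-\theta)^s$ and $c \in \ok^\times$.  If
$\Psi \in \GL_r(\TT) \cap \Mat_r(\EE)$ satisfies
$\Psi^{(-1)} = \Phi\Psi$, then
\[
  \trdeg_{\ok} \ok\bigl(\Psi(\theta)\bigr) = \dim \Gamma_M.
\]
\end{theorem}

\subsubsection{Earlier work}
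The proof in \cite{pap08} has two substantial parts.  The first is a
Picard--Vessiot theory over the imperfect field $F$
\cite[\S4]{pap08}.  It constructs a difference Galois group and a torsor,
proves smoothness and a fixed field theorem, and identifies the group with
$\Gamma_M$.  General frameworks for arguments of this kind are given by
P.~Deligne \cite{del90}, Y.~Andr\'e \cite{andre01}, and A.~Maurischat
\cite{mau15}.

The second part is the linear independence criterion of G.~W.~Anderson,
W.~D.~Brownawell, and Papanikolas \cite[Thm.~3.1.1]{abp04}, which
\cite{pap08} quotes.  Its proof uses a Riemann--Roch count, two
Thue--Siegel lemmas, a Liouville inequality, and the Schwarz--Jensen
formula.  C.-Y.~Chang \cite{chang09} weakened its hypothesis on
$\det\Phi$, and Y.-T.~Chen \cite{chen23} carried its method to finite
places.  To our knowledge, every earlier proof of
Theorem~\ref{T:MainIntro} relies on the argument of \cite{abp04}.  For a
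survey, see F.~Pellarin \cite{pel08}.

\subsection{Carlitz logarithms}

\subsubsection{The exponential and the logarithm} \label{SSS:Carlitz}
The Carlitz exponential is the $\FF_q$-linear entire function
$\exp_C(z) = z + \cdots$ that satisfies
$\exp_C(\theta z) = \theta\exp_C(z) + \exp_C(z)^q$.  Near $0$ its inverse
is
\[
  \log_C(z) = z + \sum_{i \geq 1}
  \frac{z^{q^i}}{(\theta-\theta^q)\cdots(\theta-\theta^{q^i})}
\]
(see \cite[Ch.~3]{goss}).  In \S\ref{S:Logs} we also derive the principal
application of \cite{pap08}.

\begin{theorem}[{Papanikolas \cite[Thm.~1.2.6]{pap08}}] \label{T:LogsIntro}
Any $k$-linearly independent elements $\lambda_1, \dots, \lambda_r$ of
$\exp_C^{-1}(\ok)$ are algebraically independent over $\ok$.
\end{theorem}

Mahler's method gives another route to this application, developed by
L.~Denis \cite{denis06}, Pellarin \cite{pel07}, and most recently
G.~Estienne \cite{est26}.  Estienne's proof rests on an extension of
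G.~Fernandes's analogue \cite{fer18} of Nishioka's theorem, and through it
on Philippon's criterion for algebraic independence.

\subsection{Methods of proof}

\subsubsection{Three Hilbert functions}
Let $H_E(y;d)$ denote the dimension over a field $E$ of the span of the
monomials of degree at most $d$ in a finite family $y$.  For suitable
matrix coordinates $x = (x_{ij})$ on $\Gamma_M$ we show that
\[
  H_F(x;d) = H_K(\Psi;d) = H_{\ok}(\Psi(\theta);d), \qquad d \geq 1.
\]
Theorem~\ref{T:MainIntro} follows on comparing orders of growth.  Each
equality is a linear statement applied to a tensor power.  For the second
equality this reduction is taken from \cite[\S5.2]{pap08}.

\subsubsection{The first equality}
A $\bsigma$-fixed vector determines a smallest submotive and a smallest
subrepresentation, and Tannakian duality matches the two.  Their
dimensions are the ranks of two explicit tensors.  This observation
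(Proposition~\ref{P:Supports}) replaces the whole of \cite[\S4]{pap08},
and it does not matter whether $\Gamma_M$ is smooth or has enough rational
points.  The underlying principle is familiar in differential Galois
theory (see, e.g., \cite[\S5.2]{fw22}), and in the work of A.~Huber and
G.~W\"ustholz \cite{hw18} and F.~H\"ormann \cite{hor21} on linear
relations among periods.

\subsubsection{The second equality}
Our main contribution is a new proof of the criterion of \cite{abp04}.  As
in that paper, we transport a relation at $\theta$ to the points
$\theta^{1/q^n}$ and estimate an auxiliary function in two ways.  There
the function must vanish at many of these points, and the auxiliary
polynomials have coefficients in the perfect closure of a global field.
We use a single point and keep all coefficients separable.  A zero at
$\theta^{1/q^n}$ then automatically has multiplicity at least $q^n$, which
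gives the upper bound (Lemma~\ref{L:Upper}).  Moreover, the auxiliary
polynomials now have coefficients in a finite set that does not depend on
$n$, and so the lower bound is a consequence of the ultrametric inequality
(Lemma~\ref{L:Lower}).

Two devices in this argument come from elsewhere.  Reading the twist as
the substitution $\theta \mapsto \theta^q$ is the viewpoint of Mahler's
method in \cite{denis06}.  Splitting exponents modulo $q^n$ so as to stay
in a finite set is the mechanism behind G.~Christol's theorem
\cite{chr79}.

\subsubsection{What is assumed}
Apart from basic algebra, the proof of Theorem~\ref{T:MainIntro} quotes
three general facts: Weierstrass preparation, the relation between Hilbert
functions and dimension, and the Tannakian duality theorem by which
$\Gamma_M$ is defined.  Each is stated below.  No result of \cite{abp04}
or \cite{pap08} is assumed.

\section{Notation and preliminaries}

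\subsection{Table of symbols}
\begin{center}
\begin{tabular}{l@{\hspace{5pt}$=$\hspace{5pt}}l}
$F$, $K$ & $\FF_q(t)$, $\ok(t)$ \\
$\ks$, $\kis$ & separable closures of $k$ and $k_\infty$ in $\KK$ \\
$\norm{f}_R$ & $\sup_i |a_i| R^i$, for $f = \sum a_i t^i$ and $R \geq 1$ \\
$\norm{f}$ & $\norm{f}_1$, the Gauss norm on $\TT$ \\
$F[\Gamma]$ & coordinate ring of an affine group scheme $\Gamma$ over $F$
\end{tabular}
\end{center}

\subsection{Algebraic preliminaries}

\subsubsection{Hilbert functions} \label{SSS:Hilbert}
Let $y$ be a finite family in a non-zero commutative algebra over a field
$E$.  For large $d$, the function $H_E(y;d)$ is a polynomial in $d$ whose
degree is the Krull dimension of $E[y]$.  When $E[y]$ is a domain, this
dimension is $\trdeg_E E(y)$.  See \cite[Chs.~5 and~11]{kemper}.

\subsubsection{Supports of tensors} \label{SSS:Support}
Let $U$ and $V$ be vector spaces over a field, let $v_1, \dots, v_n$ be a
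basis of $V$, and let $\mu = \sum u_i \otimes v_i \in U \otimes V$.  There
is a smallest subspace $V' \subseteq V$ with $\mu \in U \otimes V'$, which
we call the \emph{support} of $\mu$, and
\[
  \dim V' = \dim \langle u_1, \dots, u_n \rangle.
\]
Indeed, write $\mu = \sum u_j' \otimes v_j'$, where the $u_j'$ form a
basis of $\langle u_1, \dots, u_n \rangle$.  The $v_j'$ are linearly
independent, and $\mu \in U \otimes W$ exactly when $W$ contains all of
them.

\begin{lemma} \label{L:Roots}
\textup{(a)} For $N = q^n$, the elements $\theta^{j/N}$, $0 \leq j < N$,
are linearly independent over $\kis$.  \textup{(b)} We have
$\ok = \bigcup_n \ks(\theta^{1/q^n})$.
\end{lemma}

\begin{proof}
The elements in (a) are independent over $k_\infty$, since their absolute
values are distinct modulo $q^{\ZZ}$.  They remain so over $\kis$, because
purely inseparable and separable extensions are linearly disjoint.  The
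union in (b) is algebraic over the perfect field
$\bigcup_n \FF_q(\theta^{1/q^n})$, so it is perfect.  As it contains
$\ks$, it equals $\ok$.
\end{proof}

\subsection{Analytic preliminaries}

\subsubsection{Norms}
The norm $\norm{\cdot}$ on $\TT$ and the norms $\norm{\cdot}_R$ on $\EE$
are ultrametric and multiplicative.  The norm of a vector is the largest
norm of an entry.  The next two lemmas are the only estimates needed for
Theorem~\ref{T:MainIntro}.

\begin{lemma} \label{L:Lower}
Let $W \subseteq \TT$ be a finitely generated $\FF_q[t]$-module.  There is
an $\varepsilon > 0$ such that $\norm{f} \geq \varepsilon$ for all
non-zero $f \in W$.
\end{lemma}

\begin{proof}
Every non-zero element of $\FF_q[t]$ has norm $1$.  By the ultrametric
inequality, non-zero elements of $W$ with pairwise distinct norms are
therefore linearly independent over $\FF_q[t]$.  Since $W$ has finite
rank, the norm takes only finitely many values on $W$.
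\end{proof}

\begin{lemma} \label{L:Upper}
Let $f \in \EE$ have coefficients in $\kis$, and let $N = q^n$,
$n \geq 0$.  If $f^{(n)}(\theta) = 0$, then
$\norm{f} \leq q^{1-N} \norm{f}_q$.
\end{lemma}

\begin{proof}
Write $f = \sum a_i t^i$.  Since $f(\theta^{1/N})^N = f^{(n)}(\theta)$,
\[
  0 = f(\theta^{1/N})
  = \sum_{j=0}^{N-1} \theta^{j/N} \sum_{l \geq 0} a_{j+lN}\,\theta^l.
\]
The $a_i$ generate a finite separable extension of $k_\infty$, which is
complete and so contains the inner sums.  These sums vanish by
Lemma~\ref{L:Roots}(a).  Now $|a_i| \leq q^{-i}\norm{f}_q$ for all $i$.
This gives the required bound on $|a_i|$ for $i \geq N$, and for $j < N$
it gives
\[
  |a_j| \leq \max_{l \geq 1} |a_{j+lN}|\, q^l \leq q^{1-N}\norm{f}_q.
  \qedhere
\]
\end{proof}

\section{The Galois group of a $t$-motive} \label{S:Motives}

This section recalls the definition of $\Gamma_M$.  The two lemmas behind
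it are standard, and we include their proofs, which are essentially those
of \cite[\S3.3]{pap08}.

\subsection{Rigid analytic triviality}

\subsubsection{Definitions}
A \emph{pre-$t$-motive} is a finite dimensional $K$-vector space $P$ with
an additive bijection $\bsigma$ such that
$\bsigma(fv) = \sigma(f)\bsigma v$ for $f \in K$, $v \in P$.  Morphisms
are the linear maps commuting with $\bsigma$.  We let $\bsigma$ act
diagonally on tensor products, and by
$\ell \mapsto \sigma \circ \ell \circ \bsigma^{-1}$ on the dual $P^\vee$.
This gives a rigid abelian tensor category, with unit $\one = (K,\sigma)$
and $\End(\one) = F$.

Let $P^{\rB}$ be the $F$-space of vectors in $\LL \otimes_K P$ fixed by
$\sigma \otimes \bsigma$.  One calls $P$ \emph{rigid analytically trivial}
if the natural map $\LL \otimes_F P^{\rB} \to \LL \otimes_K P$ is
bijective.  The $t$-motives of \cite{pap08} are the objects of the
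Tannakian subcategory generated by rigid analytically trivial Anderson
$t$-motives.  We will use only that they are rigid analytically trivial.

\begin{lemma} \label{L:Constants}
The fixed field of $\sigma$ in $\LL$ is $F$.
\end{lemma}

\begin{proof}
Let $f \in \LL$ be fixed.  By Weierstrass preparation
\cite[\S2.2]{fvdp}, every element of $\TT$ is a unit times a polynomial,
so the ideal $\{ b \in \KK[t] \mid bf \in \TT \}$ is non-zero.  It is
preserved by $\sigma$, so its monic generator $b$ lies in $\FF_q[t]$.  The
coefficients of $bf$ then lie in $\FF_q$ and tend to $0$.  Hence
$bf \in \FF_q[t]$.
\end{proof}

\begin{lemma} \label{L:RAT}
Rigid analytic triviality passes to subquotients, direct sums, tensor
products, and duals.  On rigid analytically trivial objects,
$P \mapsto P^{\rB}$ is an exact faithful $F$-linear tensor functor.
\end{lemma}

\begin{proof}
Suppose that some $F$-independent elements of $P^{\rB}$ satisfy a
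non-trivial $\LL$-linear relation.  Take a shortest one, with one
coefficient equal to $1$.  Subtracting its image under
$\sigma \otimes \bsigma$ gives a shorter relation, so all coefficients are
fixed by $\sigma$, contradicting Lemma~\ref{L:Constants}.  Thus
$\dim_F P^{\rB} \leq \dim_K P$ for every $P$, with equality exactly when
$P$ is rigid analytically trivial.

If $0 \to P' \to P \to P'' \to 0$ is exact, then so is
$0 \to (P')^{\rB} \to P^{\rB} \to (P'')^{\rB}$, and
\[
  \dim_F P^{\rB} \leq \dim_F (P')^{\rB} + \dim_F (P'')^{\rB}
  \leq \dim_K P' + \dim_K P'' = \dim_K P.
\]
For rigid analytically trivial $P$ these are equalities, which settles
subquotients and exactness.  Next, $P$ is rigid analytically trivial
exactly when $\LL \otimes_K P$ has a basis of fixed vectors, and such a
basis is an $F$-basis of $P^{\rB}$.  Direct sums, tensor products, and
duals of fixed bases are fixed bases, and a morphism is determined by its
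effect on one.  The remaining assertions follow.
\end{proof}

\subsection{Tannakian duality}

\subsubsection{The group $\Gamma_M$} \label{SSS:Duality}
Let $M$ be rigid analytically trivial.  Let $\cT_M$ be the full category
of pre-$t$-motives isomorphic to subquotients of finite direct sums of
objects $M^{\otimes u} \otimes (M^\vee)^{\otimes v}$.  By
Lemma~\ref{L:RAT} it is a neutral Tannakian category over $F$ with fiber
functor $P \mapsto P^{\rB}$.  By definition, $\Gamma_M$ is the group of
tensor automorphisms of this functor.

The duality theorem \cite[Thm.~2.11, Prop.~2.20(b)]{dm82} says that
$\Gamma_M$ is an affine group scheme over $F$, and that
$P \mapsto P^{\rB}$ is a tensor equivalence from $\cT_M$ to the category
of finite dimensional representations of $\Gamma_M$.  Moreover, since
$M^\vee$ generates $\cT_M$, the map
$\Gamma_M \to \GL\bigl((M^\vee)^{\rB}\bigr)$ is a closed immersion.  We
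write
\[
  \Delta : P^{\rB} \to F[\Gamma_M] \otimes_F P^{\rB}
\]
for the coaction that describes the representation $P^{\rB}$.

\section{Galois groups and $\sigma$-semilinear equations} \label{S:Galois}

Throughout this section $M$ is a rigid analytically trivial
pre-$t$-motive.

\subsection{Comparison of supports}

\begin{proposition} \label{P:Supports}
Let $P$ be in $\cT_M$, and let $\mu \in P^{\rB}$.  Let $Q \subseteq P$ be
the support of $\mu \in \LL \otimes_K P$, and let $V \subseteq P^{\rB}$ be
the support of $\Delta\mu \in F[\Gamma_M] \otimes_F P^{\rB}$.  Then
$\dim_K Q = \dim_F V$.
\end{proposition}

\begin{proof}
As $\mu$ is fixed, it lies in $\LL \otimes_K \bsigma Q$.  Hence
$Q \subseteq \bsigma Q$, and equality holds by dimension.  So $Q$ is a
subobject of $P$, and it is the smallest one with $\mu \in Q^{\rB}$.  By
the equivalence in \S\ref{SSS:Duality}, $Q^{\rB}$ is the smallest
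subrepresentation of $P^{\rB}$ containing $\mu$.

The space $V$ has the same description.  Clearly it lies in every
subrepresentation containing $\mu$.  Write
$\Delta\mu = \sum u_j \otimes v_j$, with the $u_j$ linearly independent
and the $v_j$ spanning $V$.  Applying the counit shows that $\mu \in V$.
By coassociativity, $\sum u_j \otimes \Delta v_j$ lies in
$F[\Gamma_M] \otimes F[\Gamma_M] \otimes V$, so $V$ is a
subrepresentation.  Therefore $V = Q^{\rB}$, and
$\dim_F Q^{\rB} = \dim_K Q$ by Lemma~\ref{L:RAT}.
\end{proof}

\subsection{The Hilbert function of $\Gamma_M$}

\subsubsection{Coordinates} \label{SSS:Coordinates}
Let $\bm$ be a basis of $M$ with $\bsigma\bm = \Phi\bm$, and let
$\Psi \in \GL_r(\LL)$ satisfy $\Psi^{(-1)} = \Phi\Psi$.  The dual basis
satisfies $\bsigma\bm^\vee = (\Phi^{\tr})^{-1}\bm^\vee$.  Hence the
entries $e_1, \dots, e_r$ of $\Psi^{\tr}\bm^\vee$ are fixed, and they form
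an $F$-basis of $(M^\vee)^{\rB}$.  We have
\begin{equation} \label{E:Parallel}
  e_j = \sum_i \Psi_{ij} \otimes m_i^\vee, \qquad
  \Delta e_j = \sum_i x_{ij} \otimes e_i,
\end{equation}
where the second formula defines the matrix $x = (x_{ij})$ over
$F[\Gamma_M]$.  By \S\ref{SSS:Duality}, $F[\Gamma_M]$ is obtained from its
subring $F[x]$ by inverting $\det x$.  Thus $\Gamma_M$ is open and dense
in $\Spec F[x]$, and $\dim \Gamma_M = \dim F[x]$.

\begin{theorem} \label{T:FirstEquality}
For all $d \geq 1$ we have $H_F(x;d) = H_K(\Psi;d)$.
\end{theorem}

\begin{proof}
Take
\[
  P := \bigl( \one \oplus (M^\vee)^{\oplus r} \bigr)^{\otimes d}, \qquad
  \mu := (1, e_1, \dots, e_r)^{\otimes d} \in P^{\rB}.
\]
Expand $\mu$ in the $K$-basis of $P$ built from $1$ and the $m_i^\vee$.
By \eqref{E:Parallel}, its coordinates are all the monomials of degree at
most $d$ in the $\Psi_{ij}$.  Expand $\Delta\mu$ in the $F$-basis of
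$P^{\rB}$ built in the same way from $1$ and the $e_i$.  Its coordinates
are the same monomials in the $x_{ij}$.  Now apply \S\ref{SSS:Support} and
Proposition~\ref{P:Supports}.
\end{proof}

\section{Specialization and transcendence} \label{S:Transcendence}

\subsection{The linear independence criterion}

\subsubsection{Admissible vectors} \label{SSS:Admissible}
Call $\psi \in \Mat_{r \times 1}(\EE)$ \emph{admissible}, with matrix
$A \in \Mat_r(\ok[t])$, if
\[
  \psi = A\psi^{(1)} \qquad \text{and} \qquad
  \det A^{(i)}(\theta) \neq 0 \ \text{ for all } i \geq 0.
\]
This is the determinant condition of \cite{chang09}.  If
$\psi^{(-1)} = \Phi\psi$ with $\Phi \in \Mat_r(\ok[t])$ and
$\det\Phi = c(t-\theta)^s \neq 0$, then $\psi$ is admissible with
$A = \Phi^{(1)}$.  Concatenations and Kronecker products of admissible
vectors are admissible, as one sees by taking block sums and Kronecker
products of their matrices.  Iterating the equation gives
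\begin{equation} \label{E:Iterate}
  \psi(\theta) = A(\theta) A^{(1)}(\theta) \cdots A^{(n-1)}(\theta)\,
  \psi^{(n)}(\theta),
\end{equation}
where each of the matrices lies in $\GL_r(\ok)$.

We begin with a special case, which contains the entire transcendence
argument.

\begin{proposition} \label{P:Core}
Let $\psi$ be admissible, with matrix $A \in \Mat_r(k[t])$ and with
coefficients in $\kis$.  If the entries of $\psi$ are linearly independent
over $k(t)$, then the entries of $\psi(\theta)$ are linearly independent
over $k$.
\end{proposition}

\begin{proof}
Suppose that $\rho\psi(\theta) = 0$ for a non-zero row $\rho$ over
$\FF_q[\theta]$.  Choose a non-zero $a \in \FF_q[\theta]$ so that
$B := aA$ has entries in $\FF_q[\theta,t]$.  Let $C$ be an integer
bounding the total degrees of the entries of $\rho$ and $B$, and put
\[
  \rho_n := \rho\, B(\theta) B^{(1)}(\theta) \cdots B^{(n-1)}(\theta)
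  \in \Mat_{1 \times r}(\FF_q[\theta]).
\]
By \eqref{E:Iterate}, $\rho_n \neq 0$ and $\rho_n\psi^{(n)}(\theta) = 0$.
Also
\[
  \deg \rho_n \leq C + C(1 + q + \dots + q^{n-1}) \leq Cq^n.
\]

Let $S$ be the finite $\FF_q$-space of rows in
$\Mat_{1 \times r}(\FF_q[\theta])$ of degree at most $C$, and let $S[t]$
be the set of polynomials in $t$ with coefficients in $S$.  The map
$h \mapsto h\psi$ is injective on $S[t]$ by hypothesis, and its image is a
finitely generated $\FF_q[t]$-module.  Lemma~\ref{L:Lower} gives an
$\varepsilon > 0$ such that $\norm{h\psi} \geq \varepsilon$ for all
non-zero $h \in S[t]$.

Now let $m \geq 1$, and choose $N = q^n > (\# S)^m$; in particular
$N > m$.  For $0 \leq j < N$, the row $\theta^j\rho_n$ has degree less
than $(C+1)N$.  Replace each of its monomials $\theta^{uN+v}$, where
$0 \leq v < N$, by $\theta^u t^v$.  This produces $h_j \in S[t]$ with
\[
  \deg_t h_j < N, \qquad h_j^{(n)}(\theta) = \theta^j\rho_n.
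\]
By the pigeonhole principle there are $i \neq j$ such that $h_i$ and $h_j$
have the same coefficients of $t^{N-m}, \dots, t^{N-1}$.  Then
$h := h_i - h_j \in S[t]$ satisfies
\[
  \deg_t h \leq N-m-1, \qquad
  h^{(n)}(\theta) = (\theta^i - \theta^j)\rho_n.
\]
Hence $h \neq 0$ and $(h\psi)^{(n)}(\theta) = 0$.  By Lemma~\ref{L:Upper},
\[
  \varepsilon \leq \norm{h\psi} \leq q^{1-N}\norm{h\psi}_q
  \leq q^{1-N} q^{C+N-m-1} \norm{\psi}_q = q^{C-m}\norm{\psi}_q.
\]
Since $\varepsilon$ and $C$ do not depend on $m$, this fails for large
$m$.
\end{proof}

The general case follows by twisting and restriction of scalars.  For
$\det\Phi = c(t-\theta)^s$ the statement is
\cite[Thm.~3.1.1, Prop.~4.4.3]{abp04}; see also \cite{chang09}.

\begin{theorem} \label{T:ABP}
Let $\psi$ be admissible.  Then the $K$-span of the entries of $\psi$ and
the $\ok$-span of the entries of $\psi(\theta)$ have the same dimension.
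Moreover, each $\ok$-linear relation among the entries of $\psi(\theta)$
is the value at $\theta$ of a $\ok[t]$-linear relation among the entries
of $\psi$.
\end{theorem}

\begin{proof}
Assume first that the entries of $\psi$ are independent over $K$.  We show
in two steps that those of $\psi(\theta)$ are independent over $\ok$.

\emph{Separability.}  Replacing $(\psi,A)$ by $(\psi^{(n)},A^{(n)})$,
$n \geq 0$, preserves the hypotheses, and by \eqref{E:Iterate} it does not
affect the conclusion.  The coefficients of $A$ and $\psi$ lie in finite
extensions of $k$ and $k_\infty$ respectively.  Taking $n$ large, we may
therefore assume that they lie in $\ks$ and $\kis$.  The entries of
$\psi(\theta)$ then lie in $\kis$ too.  By Lemma~\ref{L:Roots}(b), any row
over $\ok$ has the form $\sum_{j<N} \theta^{j/N}\eta_j$, with $N$ a power
of $q$ and the $\eta_j$ rows over $\ks$.  If it annihilates
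$\psi(\theta)$, then so does each $\eta_j$, by Lemma~\ref{L:Roots}(a).
Thus it suffices to prove independence over each finite separable
extension $E/k$ that contains the coefficients of $A$.

\emph{Restriction of scalars.}  Let the column $w = (w_l)$ be a $k$-basis
of $E$.  By separability $w^{(1)}$ is also a basis, so $w = Dw^{(1)}$ with
$D$ invertible over $k$.  For $b \in E[t]$, define a matrix $[b]$ over
$k[t]$ by $bw = [b]w$.  Then
\[
  \psi_i w = \sum_j [A_{ij}]\, D\, (\psi_j w)^{(1)}.
\]
The block matrix $A' := ([A_{ij}]D)$ has entries in $k[t]$.  The usual
formula for the determinant under restriction of scalars gives
\[
  \det A' = (\det D)^r \prod_{\tau} \tau(\det A),
\]
where $\tau$ runs through the $k$-embeddings $E \to \ok$, acting on
coefficients.  Each $\tau$ fixes $\theta$ and commutes with $q$-th powers,
so $\det (A')^{(i)}(\theta) \neq 0$ for all $i \geq 0$.  Thus
$\psi \otimes w$ is admissible with matrix $A'$.  Its entries $\psi_i w_l$
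have coefficients in $\kis$ and are independent over $k(t)$.  By
Proposition~\ref{P:Core} the numbers $\psi_i(\theta) w_l$ are independent
over $k$.  That is, the $\psi_i(\theta)$ are independent over $E$.

\emph{Dependent entries.}  In general, the entries of $\psi$ span a
torsion-free, hence free, $\ok[t]$-module.  So there is a
$U \in \GL_r(\ok[t])$ with
\[
  U\psi = \begin{bmatrix} \psi' \\ 0 \end{bmatrix},
\]
where the entries of $\psi'$ are independent over $K$.  The vector $U\psi$
is admissible with matrix $UA(U^{(1)})^{-1}$.  The lower left block of
this matrix annihilates $(\psi')^{(1)}$, so it is zero.  The determinant
of the upper left block therefore divides $\det A$, and $\psi'$ is
admissible.  By the case already treated, the entries of $\psi'(\theta)$
are independent over $\ok$.  Hence both dimensions in the statement equal
the length of $\psi'$.  Finally, if $\rho\psi(\theta) = 0$, then
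$\rho U(\theta)^{-1}$ vanishes in the positions occupied by $\psi'$.  So
the row $\rho U(\theta)^{-1}U$ annihilates $\psi$, and its value at
$\theta$ is $\rho$.
\end{proof}

\subsection{Dimensions and transcendence degrees}

\begin{corollary} \label{C:SecondEquality}
If $\psi$ is admissible, then $H_K(\psi;d) = H_{\ok}(\psi(\theta);d)$ for
all $d \geq 1$.  In particular,
$\trdeg_K K(\psi) = \trdeg_{\ok} \ok(\psi(\theta))$.
\end{corollary}

\begin{proof}
Adjoin an entry $1$ to $\psi$ and take the $d$-th Kronecker power.  The
result is admissible, and its entries are the monomials of degree at most
$d$ in the entries of $\psi$.  Apply Theorem~\ref{T:ABP} and then
\S\ref{SSS:Hilbert}.
\end{proof}

The following theorem contains Theorem~\ref{T:MainIntro}.

\begin{theorem} \label{T:Main}
Let $\Phi \in \Mat_r(\ok[t])$ represent $\bsigma$ on a rigid analytically
trivial pre-$t$-motive $M$, with $\det\Phi = c(t-\theta)^s$ and
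$c \in \ok^\times$.  Let $\Psi \in \GL_r(\LL) \cap \Mat_r(\EE)$ satisfy
$\Psi^{(-1)} = \Phi\Psi$, and let $x$ be as in \S\ref{SSS:Coordinates}.
Then $H_{\ok}(\Psi(\theta);d) = H_F(x;d)$ for all $d \geq 1$, and
\[
  \trdeg_{\ok} \ok\bigl(\Psi(\theta)\bigr) = \dim \Gamma_M.
\]
\end{theorem}

\begin{proof}
The columns of $\Psi$ are admissible, and so is their concatenation.
Corollary~\ref{C:SecondEquality} and Theorem~\ref{T:FirstEquality} give
\[
  H_{\ok}(\Psi(\theta);d) = H_K(\Psi;d) = H_F(x;d).
\]
By \S\ref{SSS:Hilbert}, for large $d$ the left side is a polynomial of
degree $\trdeg_{\ok} \ok(\Psi(\theta))$, and the right side is a
polynomial of degree $\dim F[x] = \dim \Gamma_M$.
\end{proof}

\section{Application to Carlitz logarithms} \label{S:Logs}

We now deduce Theorem~\ref{T:LogsIntro} from
Corollary~\ref{C:SecondEquality}, without computing a Galois group.  The
interpolating series and the closing argument on poles come from
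\cite[\S6]{pap08}.  The analysis of a minimal relation is a standard
technique in Mahler's method (cf.\ \cite[\S2]{est26}).

\subsection{Interpolating series}

\subsubsection{The series $\Omega$ and $L_\alpha$} \label{SSS:Series}
Choose $\zeta \in \ok$ with $\zeta^{q-1} = -\theta$.  For $\alpha \in \ok$
with $|\alpha| \leq 1$, put
\[
  \Omega := \zeta^{-q} \prod_{i \geq 1} \bigl(1 - t/\theta^{q^i}\bigr),
  \qquad f_\alpha := \sum_{i \geq 0} (\alpha\Omega)^{(i)},
  \qquad L_\alpha := f_\alpha/\Omega.
\]
We have $\Omega \in \EE$ and $\norm{\Omega} < 1$.  For each $R \geq 1$ and
all large $i$ we have $\norm{\Omega^{(i)}}_R = \norm{\Omega}^{q^i}$, so
$f_\alpha \in \EE$, with coefficients in $k_\infty(\zeta,\alpha)$.  The
definitions give
\begin{equation} \label{E:Omega}
  \Omega^{(-1)} = (t-\theta)\Omega, \qquad
  f_\alpha^{(-1)} = \alpha^{(-1)}(t-\theta)\Omega + f_\alpha.
\end{equation}
The first equation implies
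$\Omega = (t-\theta^q)\cdots(t-\theta^{q^i})\,\Omega^{(i)}$, and so
$L_\alpha(\theta) = \log_C(\alpha)$.  The non-zero number
$\tpi := -1/\Omega(\theta)$ is the Carlitz period.

\begin{proposition} \label{P:Functions}
Let $\alpha_1, \dots, \alpha_n \in \ok$ have absolute value at most $1$.
Put $L_0 := -1/\Omega$ and $L_i := L_{\alpha_i}$ for $i \geq 1$.  If
$L_0, \dots, L_n$ are algebraically dependent over $K$, then
$\tpi, \log_C(\alpha_1), \dots, \log_C(\alpha_n)$ are linearly dependent
over $k$.
\end{proposition}

\begin{proof}
Put $L := (L_0, \dots, L_n)$.  By \eqref{E:Omega}, $\sigma(L) = aL + b$,
where $a := 1/(t-\theta)$ and
$b := (0, \alpha_1^{(-1)}, \dots, \alpha_n^{(-1)})$.  Choose a non-zero
$G \in K[X_0, \dots, X_n]$ with $G(L) = 0$, of least total degree $d$, and
subject to this with the fewest monomials of degree $d$.  Scale it so that
one of these monomials has coefficient $1$.  Let $G^\sigma$ be obtained by
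applying $\sigma$ to the coefficients.  Then $G^\sigma(aX+b) - a^d G(X)$
vanishes at $L$ and has fewer monomials of degree $d$, so
\[
  G^\sigma(aX+b) = a^d G(X).
\]
Write $G(X+Y) = \sum_\nu G_\nu(X) Y^\nu$.  Substituting $L+Y$ for $X$ in
the last identity shows that $\sigma(G_\nu(L)) = a^{d-|\nu|} G_\nu(L)$.
By Lemma~\ref{L:Constants}, $G_\nu(L) = c_\nu L_0^{d-|\nu|}$ with
$c_\nu \in F$.  For $0 < |\nu| \leq d$ this relation has degree less than
$d$, so it holds identically.  Hence
\begin{equation} \label{E:Translate}
  G(X+Y) - G(X) = \sum_{0 < |\nu| \leq d} c_\nu X_0^{d-|\nu|} Y^\nu.
\end{equation}

Setting $X = 0$ shows that $G - G(0)$ is a form of degree $d$ over $F$.
Suppose that a monomial $X^\nu$ of $G$ involves some $X_i$, $i \geq 1$,
together with another variable.  Then the left side of \eqref{E:Translate}
contains the monomial $X_i^{\nu_i} \prod_{j \neq i} Y_j^{\nu_j}$, while
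the right side does not.  Therefore
\[
  G = c_0X_0^d + \dots + c_nX_n^d - g, \qquad c_i \in F, \quad g \in K.
\]
Since $\Omega$ has infinitely many zeros, $\Omega^d \notin K$, and so
$c_i \neq 0$ for some $i \geq 1$.  Now \eqref{E:Translate} forces
$(X_i+Y_i)^d = X_i^d + Y_i^d$, which means that $d$ is a power of $p$.

It follows that each $L_i^d$ lies in $\KK[\![t^d]\!]$.  Clear denominators
in $\sum c_iL_i^d = g$, and keep only the terms whose exponent in $t$ is
congruent to $j$ modulo $d$.  For a suitable $j$ with $0 \leq j < d$,
dividing by $t^j$ leaves a non-trivial linear relation among
$1, L_0^d, \dots, L_n^d$ over $\ok[t^d]$.  Its $d$-th root is a relation
of degree one over $\ok[t]$.  Thus $d = 1$.

After scaling, $\sum c_iL_i = g$ with $c_i \in \FF_q[t]$ not all zero.
Applying $\sigma$ gives
\[
  g^{(-1)} - \frac{g}{t-\theta} = \sum c_ib_i \in \ok[t].
\]
If $g^{(-1)}$ has a pole at $\theta^{q^l}$, $l \geq 0$, then $g$ has a
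pole at $\theta^{q^{l+1}}$, and by this equation so does $g^{(-1)}$.  A
rational function has finitely many poles, so $g^{(-1)}$ is regular at
$\theta$.  The equation now shows that $g(\theta) = 0$, and
$\sum c_i(\theta)L_i(\theta) = 0$ is the required relation.
\end{proof}

\subsection{Algebraic independence}

\begin{proof}[Proof of Theorem~\ref{T:LogsIntro}]
By the functional equation in \S\ref{SSS:Carlitz}, the set
$\exp_C^{-1}(\ok)$ is stable under division by $\theta$.  Dividing by a
large power of $\theta$, we may assume that $\lambda_i = \log_C(\alpha_i)$
with $\alpha_i \in \ok$ and $|\alpha_i| \leq 1$.  Let $V$ be the $k$-span
of $\tpi, \lambda_1, \dots, \lambda_r$, and renumber so that
$\tpi, \lambda_1, \dots, \lambda_n$ is a basis of $V$.

By Proposition~\ref{P:Functions}, the entries of
$\psi := (\Omega, f_{\alpha_1}, \dots, f_{\alpha_n})^{\tr}$ are
algebraically independent over $K$.  The system \eqref{E:Omega} is
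triangular with determinant $t-\theta$, so $\psi$ is admissible.  By
Corollary~\ref{C:SecondEquality}, the field $\ok(\psi(\theta)) = \ok(V)$
has transcendence degree $n+1 = \dim_k V$ over $\ok$.  Every $k$-basis of
$V$ generates this field and is therefore algebraically independent.  As
$\lambda_1, \dots, \lambda_r$ extend to such a basis, the theorem follows.
\end{proof}

\end{document}
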